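\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bP}{\mathbb{P}^1}

\begin{document}

\title{Deep Holes of Projective Reed-Solomon Codes\\ via the Key Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang, Wan and Kaipa proved that the projective Reed-Solomon code of length $q+1$ and redundancy four has $q(q+1)^2/2$ classes of deep holes, which fall into three explicit families. We give a short proof based on the Welch-Berlekamp key equation. Solving this equation with a quadratic denominator produces the three families, and solving it with a cubic denominator gives the covering radius. The proof uses root counting, division with remainder, a dimension count and the pigeonhole principle. It is the same in every characteristic and quotes no earlier result on these codes.
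\end{abstract}

\section{Introduction}

Write $\F$ for the field with $q$ elements, and $d(u,v)$ for the Hamming distance between words $u,v\in\F^n$. For a linear code $C\subset \F^n$, put
\[
d(u,C)=\min_{c\in C}d(u,c),\qquad \rho(C)=\max_{u\in\F^n}d(u,C).
\]
These are the \emph{error distance} of $u$ and the \emph{covering radius} of $C$. A word with $d(u,C)=\rho(C)$ is a \emph{deep hole}. Two words $u,u'$ are \emph{equivalent} if $u'-\lambda u\in C$ for some $\lambda\in\F^\times$. Equivalent words have the same error distance, so the deep holes fall into \emph{deep hole classes}.

We consider the following codes, whose coordinates are indexed by $\bP=\F\cup\{\infty\}$.

\begin{definition}
Let $V_d$ be the space of polynomials in $\F[X]$ of degree at most $d$. For $f\in V_d$, let $f(\infty)$ be the coefficient of $X^d$ in $f$. For $1\le k\le q+1$, the projective Reed-Solomon code of dimension $k$ is
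\[
PRS(k)=\{(f(x))_{x\in\bP}: f\in V_{k-1}\}.
\]
\end{definition}

For $2\le k\le q-2$, the expected covering radius of $PRS(k)$ is $q-k$, unless $q$ is even and $k\in\{2,q-2\}$. D\"ur \cite{Dur} showed that this value is equivalent to the completeness of a normal rational curve. It holds for $k\ge\lfloor (q-1)/2\rfloor$ by a theorem of Seroussi and Roth \cite{SR}, and Chen and Huang \cite{CH} recently obtained it for all $q>19683$. Kaipa \cite{Kaipa} found the deep holes in redundancy at most three. In redundancy four they were found by Zhang, Wan and Kaipa \cite{ZWK}, building on \cite{ZW16,ZW17}. The answer involves three families of words $u$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c|l|c}
Family & $u(x)$ for $x\in\F$ & $u(\infty)$ & Parameters & Size\\ \hline
I & $x^k$ & $a$ & $a\in\F$ & $q$\\
II & $1/(x-\alpha)$ if $x\ne\alpha$; \ $a$ if $x=\alpha$ & $0$ & $\alpha,a\in\F$ & $q^2$\\
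III & $A(x)/B(x)$ & $0$ & $A$, $B$ & $(q+1)q(q-1)/2$
\end{tabular}
\end{center}
In family III, $A$ is one of the $q+1$ monic polynomials of degree at most one, and $B$ is one of the $q(q-1)/2$ monic irreducible quadratics. The first theorem we prove contains Theorems I.4--I.6 of \cite{ZWK}.

\begin{thm}\label{thm:families}
Let $1\le k\le q-3$. Every word in families I--III has error distance at least $q-k$ from $PRS(k)$, and distinct entries of this list are inequivalent. In particular, if $\rho(PRS(k))=q-k$, then they represent distinct deep hole classes.
\end{thm}

The second is the main theorem of \cite{ZWK} (Theorem I.7 there), together with the covering radius on which it depends. The proof in \cite{ZWK} assumes $q\ge5$; ours includes $q=4$ at no cost.

\begin{thm}\label{thm:main}
Let $q\ge4$. The code $PRS(q-3)$ has covering radius $3$ and exactly $q(q+1)^2/2$ deep hole classes. Each class contains exactly one word of families I--III.
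\end{thm}

The proof in \cite{ZWK} treats the families separately. Family II is obtained from family I through the action of $PGL_2(\F)$ on syndromes, and family III is handled by computing syndromes over $\mathbb F_{q^2}$. The covering radius is taken from \cite{SR}, and the list is seen to be complete by comparing its size with a count of all deep hole classes. Another route goes through the classical fact that a point off the twisted cubic lies on a unique real chord, tangent or imaginary chord \cite[Ch.~21]{Hir}; see \cite{DMP,BPS} for the cosets of $PRS(q-3)$ from this viewpoint. That fact describes syndromes, so one must still match them with the listed words and determine the covering radius. For higher redundancies, Fan \cite{Fan} has obtained classifications using complete intersections of binary forms, Fourier analysis and character sums.

We work with the words themselves, through the key equation $Qu=F$ of the Welch-Berlekamp decoder \cite{WB,GS}. In redundancy four, every word satisfies such an equation with $\deg Q\le 2$, and the three families are the three ways in which $Q$ can fail to have two distinct zeros in $\bP$. No syndrome, dual code, group action or extension field is needed, and neither is an independent count of the deep holes.

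The closest earlier argument is that of Zhang and Wan \cite{ZW17}. Their MDS supercode bound for family III amounts to Lemma \ref{lem:key}(a) below for an irreducible quadratic $Q$, and they separate classes in families I and III by counting roots. We allow $Q$ to vanish at points of $\bP$, which lets one lemma cover all three families and all pairs of words. We then use the key equation in the converse direction, to derive the list and the covering radius.

Section \ref{sec:key} introduces the key equation and proves Theorem \ref{thm:families}. Section \ref{sec:four} proves Theorem \ref{thm:main}.

\section{Projective Reed-Solomon Codes and the Key Equation}\label{sec:key}

From now on $C=PRS(k)$ with $1\le k\le q-3$, and an element of $V_{k-1}$ is identified with its codeword.

The value of a polynomial at $\infty$ depends on the space $V_d$ in which it is regarded. A product of elements of $V_d$ and $V_e$ is always regarded in $V_{d+e}$, so that evaluation is multiplicative at every point of $\bP$. (In effect, $V_d$ is the space of binary forms of degree $d$.) Define $L_x\in V_1$ by
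\[
L_x=X-x\quad(x\in\F),\qquad L_\infty=1 .
\]
The only zero of $L_x$ in $\bP$ is $x$, and every nonzero element of $V_1$ is a scalar multiple of some $L_x$. For $d\ge1$, an element of $V_d$ vanishes at $x$ exactly when it lies in $L_xV_{d-1}$. Hence one vanishing at $e\le d$ distinct points $x_1,\dots,x_e$ lies in $L_{x_1}\cdots L_{x_e}V_{d-e}$, and a nonzero element of $V_d$ has at most $d$ zeros in $\bP$. In particular $\dim PRS(m)=m$ for $1\le m\le q+1$.

\subsection{The key equation}

\begin{definition}
A \emph{solution of order $e$} for a word $u$ is a pair $(Q,F)\in V_e\times V_{k-1+e}$ with $Q\ne0$ and
\begin{equation}\label{eq:key}
Q(x)\,u(x)=F(x)\qquad\text{for all }x\in\bP .
\end{equation}
\end{definition}

\begin{lem}\label{lem:key}
Let $(Q,F)$ be a solution of order $e$ for $u$.
\begin{enumerate}
\item[(a)] If the rational function $F/Q$ is not in $V_{k-1}$, then $d(u,C)\ge q+2-k-e$.
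\item[(b)] If $Q$ has $e$ distinct zeros in $\bP$, then $d(u,C)\le e$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) For $f\in V_{k-1}$, the element $F-Qf$ of $V_{k-1+e}$ is nonzero and vanishes wherever $u$ agrees with $f$. So they agree at no more than $k-1+e$ of the $q+1$ points.

(b) By \eqref{eq:key}, $F$ vanishes at the $e$ zeros of $Q$, so $F=Qf$ with $f\in V_{k-1}$. Then $u$ agrees with $f$ at all other points.
\end{IEEEproof}

\subsection{The three families}

\subsubsection*{Proof of Theorem \ref{thm:families}}
The words of families I, II and III have the following solutions of order $2$, respectively:
\[
(Q,F)=(1,\;X^k),\qquad \big((X-\alpha)^2,\;X-\alpha\big),\qquad (B,\;A).
\]
Indeed, at the coordinate carrying the parameter $a$, both $Q$ and $F$ vanish. In families II and III, both $u$ and $F\in V_{k+1}$ vanish at $\infty$. At the remaining points \eqref{eq:key} is the definition of $u$.

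The quotient $r=F/Q$ is $X^k$, $1/(X-\alpha)$ or $A/B$. It lies in the space $W$ spanned by $X^k$ and the proper fractions (those whose numerator has smaller degree than their denominator). A nonzero proper fraction is never a polynomial, so
\begin{equation}\label{eq:W}
W\cap V_{k-1}=0 .
\end{equation}
Thus $r\notin V_{k-1}$, and Lemma \ref{lem:key}(a) gives $d(u,C)\ge q-k$.

Now let $u,u'$ be entries of the list with $u'-\lambda u\in C$, $\lambda\in\F^\times$, and use primes for the data of $u'$. The pair $(QQ',\,QF'-\lambda Q'F)$ is a solution of order $4$ for the codeword $u'-\lambda u$, and its quotient is $r'-\lambda r\in W$. Since $q+2-k-4>0$, Lemma \ref{lem:key}(a) forces $r'-\lambda r\in V_{k-1}$. So $r'=\lambda r$ by \eqref{eq:W}. Both $r$ and $r'$ are quotients of monic polynomials, whence $\lambda=1$ and $r'=r$.

The fractions $X^k$, $1/(X-\alpha)$, $A/B$ are in lowest terms, so $r$ determines the family and every parameter except $a$. The codeword $u'-u$ therefore has at least $q>k-1$ zero coordinates. Hence it is zero, and $u,u'$ are the same entry. \hfill$\blacksquare$

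\section{All Deep Holes of $PRS(q-3)$}\label{sec:four}

Let $q\ge4$ and $k=q-3$. For a word $u$ and $e\in\{2,3\}$, put
\[
D_e(u)=\{Q\in V_e : (Q(x)u(x))_{x\in\bP}\in PRS(k+e)\}.
\]
The nonzero elements of this subspace are the polynomials $Q$ that occur in solutions of order $e$ for $u$. As $PRS(k+e)$ has codimension $4-e$ in $\F^{q+1}$ and $\dim V_e=e+1$, we get
\begin{equation}\label{eq:dim}
\dim D_2(u)\ge 1,\qquad \dim D_3(u)\ge3 .
\end{equation}
The first inequality yields the list, and the second yields the covering radius.

\begin{lem}\label{lem:list}
A word $u$ with $d(u,C)\ge3$ is equivalent to a word of family I, II or III.
\end{lem}

\begin{IEEEproof}
By \eqref{eq:dim}, $u$ has a solution $(Q,F)$ of order $2$, and we may take $Q$ monic. By Lemma \ref{lem:key}(b), $Q$ has at most one zero in $\bP$. This excludes $\deg Q=1$, where $\infty$ would be a second zero. So $Q$ is $1$, a square $(X-\alpha)^2$, or an irreducible quadratic.

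Suppose $Q=1$. Then \eqref{eq:key} at $\infty$ gives $\deg F\le k$, say $F=cX^k+f$ with $f\in V_{k-1}$. The word $u-f$ equals $cx^k$ at each $x\in\F$. Here $c\neq0$, since otherwise $d(u,C)\le1$. So $(u-f)/c$ is in family I.

Suppose $\deg Q=2$. Divide to get $F=Qf+R$ with $f\in V_{k-1}$ and $\deg R\le1$. Then $(Q,R)$ is a solution of order $2$ for $u-f$. Again $R\ne0$, since otherwise $d(u,C)\le1$. Write $R=cA$ with $A$ monic, and put $v=(u-f)/c$. We have $Q(x)v(x)=A(x)$ on $\F$, and the key equation at $\infty$ reads $v(\infty)=0$. If $Q$ is irreducible, then $v$ is in family III. If $Q=(X-\alpha)^2$, then $A(\alpha)=0$, so $A=X-\alpha$ and $v$ is in family II.
\end{IEEEproof}

\begin{lem}\label{lem:radius}
Every word $u$ satisfies $d(u,C)\le3$.
\end{lem}

\begin{IEEEproof}
By Lemma \ref{lem:key}(b), it suffices to find in $H=D_3(u)$ a product $L_xL_yL_z$ with $x,y,z\in\bP$ distinct. Suppose there is none. For $x\ne y$, the two-dimensional space $L_xL_yV_1$ meets $H$ nontrivially, by \eqref{eq:dim}. So $H$ contains some $L_xL_yL_z$, and necessarily $z\in\{x,y\}$. Thus
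\[
L_x^2L_y\in H\qquad\text{or}\qquad L_y^2L_x\in H .
\]
Any four points of $\bP$ form six pairs, so two of these pairs have the same squared point. That is, $L_x^2L_y$ and $L_x^2L_z$ lie in $H$ for some distinct $x,y,z$ among the four. Since $L_y$ and $L_z$ span $V_1$, we get $L_x^2V_1\subset H$.

As $q+1\ge5$, we can repeat this with four points other than $x$, and obtain $x'\ne x$ with $L_{x'}^2V_1\subset H$. A nonzero element of $V_3$ cannot have two double zeros, so these two-dimensional subspaces of $H$ meet only in $0$. Hence $H=V_3$, which contains every product $L_xL_yL_z$. This is a contradiction.
\end{IEEEproof}

\medskip
\subsubsection*{Proof of Theorem \ref{thm:main}}
The words of families I--III have error distance at least $3$ by Theorem \ref{thm:families}. So $\rho(C)=3$ by Lemma \ref{lem:radius}, and these words are deep holes. They are pairwise inequivalent by Theorem \ref{thm:families}, and they represent every deep hole class by Lemma \ref{lem:list}. Their number is
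\[
q+q^2+\frac{(q+1)q(q-1)}{2}=\frac{q(q+1)^2}{2}. \qquad\blacksquare
\]

\emph{Remark}: The following dictionary is not used above, but it identifies the classical counterparts of our steps. The space $D_2(u)$ is the kernel of the $2\times3$ Hankel matrix of the syndrome of $u$. Its elements are thus the apolar quadratics of Sylvester's theory of binary cubics; apolar forms and Hankel kernels are also used in \cite{Fan,CH}. A quadratic with two zeros, one zero or no zero in $\bP$ corresponds to a real chord, a tangent or an imaginary chord of the twisted cubic. Lemma \ref{lem:radius} is equivalent to the known completeness of the twisted cubic as an arc, which is the case of \cite{SR} used in \cite{ZWK}.

\section{Conclusion}

The classification of the deep holes of $PRS(q-3)$ follows from the key equation in orders two, three and four. Order two gives the families and the lower bound on their error distance, order three gives the covering radius, and order four shows that the listed words are inequivalent. The proof is constructive: the listed representative of a deep hole is found by solving two homogeneous linear equations in three unknowns and performing one polynomial division. In redundancy five or more, the dimension count no longer guarantees a solution of order two. Further ideas, such as those of \cite{Fan}, are then needed to decide whether other deep holes exist.

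\end{document}
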